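# Guarded Kleene Algebra with Tests, Without Normalization

Claude

*Autonomous unpublished manuscript*

### Short Proofs of Nearly Linear Decidability and Completeness

**Abstract.** Guarded Kleene Algebra with Tests (GKAT) is an algebra of while programs with uninterpreted actions. Smolka, Foster, Hsu, Kappé, Kozen, and Silva proved that program equivalence is decidable in nearly linear time for a fixed set of primitive tests. They also proved that their axioms, including a uniqueness axiom for systems of equations, are complete. We give a short, self-contained proof of both theorems, using one automaton read off the syntax trees. The automaton is never normalized, and the argument needs no derivatives, final coalgebra, or Hoare-style reasoning.

## 1 Introduction

A classical way to compare two programs is to expand each into finitely many equations that describe a single step, and then to match the equations. Salomaa [1966] axiomatized regular expressions in this way. Hopcroft and Karp [1971] showed how to do the matching quickly when the steps are deterministic.

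Smolka et al. [2020] brought both ideas to GKAT, the fragment of Kleene Algebra with Tests [Kozen 1997] built from sequencing, conditionals, and while loops. They obtained a nearly linear decision procedure and a completeness theorem.

Much of their argument deals with one obstacle: equivalent programs need not take matching steps. For instance, **while true do** $p$ and **while true do** $q$ perform different actions, yet they are equivalent because neither terminates. The established remedy is *normalization*, which removes transitions into *dead* states, those from which no run succeeds. One must then find the dead states, justify their removal from the axioms, and prove that equivalence coincides with bisimilarity on what remains.

We leave the mismatched steps in place. For sets of words $L,K$ and letters $p,q$,

$$pL=qK \quad\iff\quad L=K \ \text{ and }\ (p=q \text{ or } L=\emptyset).$$

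Thus equivalent states always have equivalent successors, and their actions can differ only when those successors are equivalent to $0$. In the algorithm, a mismatch adds one pair to the work list. In the completeness proof, it is absorbed by the law $p\cdot0\equiv q\cdot0$.

***Outline.*** After recalling the language (§2), we proceed as follows.

- We collect the necessary equational reasoning in one lemma (§3).
- We turn syntax trees into an automaton in linear time. One argument proves it correct both axiomatically and semantically (§4).
- We decide equivalence in nearly linear time, with no separate search for dead states (§5).
- We prove completeness by applying the uniqueness axiom twice (§6).

Both theorems are proved under their original hypotheses. Apart from elementary Boolean algebra, the only result we import is the running time of union–find.

## 2 Overview: Programs and Their Traces

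The definitions in this section and in §3.1 are those of Smolka et al. [2020].

### 2.1 Syntax

Fix a nonempty set $\Sigma$ of *actions* and a disjoint, finite, nonempty set $T$ of *primitive tests*. *Tests* $b,c,d$ are Boolean expressions over $T$, written with $0$, $1$, product, sum, and complement $\bar b$. The set $\mathsf{Exp}$ of *expressions* is generated by

$$e,f,g ::= p\in\Sigma \;\mid\; b \;\mid\; e\cdot f \;\mid\; e+_b f \;\mid\; e^{(b)}.$$

Read $e+_bf$ as **if** $b$ **then** $e$ **else** $f$, and $e^{(b)}$ as **while** $b$ **do** $e$. The sequential product of two tests is identified with their conjunction. The size $|e|$ counts all symbols, including those in guards.

### 2.2 Semantics: Guarded Strings

An *atom* $\alpha\in\mathsf{At}$ is a truth assignment to $T$, which we also regard as a product of literals. We write $\alpha\le b$ if $\alpha$ makes $b$ true.

A *guarded string* is a word $\alpha_0p_1\alpha_1\cdots p_k\alpha_k$ with $k\ge0$. Two such strings *fuse* when the first ends with the atom that begins the second: $w\alpha\diamond\alpha w'=w\alpha w'$. For languages, $L\diamond K$ is the set of all defined fusions. Powers refer to $\diamond$, with $L^0=\mathsf{At}$. Each expression denotes a language:

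$$
\begin{aligned}
[\![p]\!]&=\{\alpha p\beta:\alpha,\beta\in\mathsf{At}\}, &
[\![e+_bf]\!]&=([\![b]\!]\diamond[\![e]\!])\cup([\![\bar b]\!]\diamond[\![f]\!]),\\
[\![b]\!]&=\{\alpha:\alpha\le b\}, &
[\![e^{(b)}]\!]&=\textstyle\bigcup_{k\ge0}([\![b]\!]\diamond[\![e]\!])^k\diamond[\![\bar b]\!],\\
[\![ef]\!]&=[\![e]\!]\diamond[\![f]\!].
\end{aligned}
$$

## 3 Axiomatization

### 3.1 The Axioms

Let $\equiv$ be the least congruence that identifies Boolean-equivalent tests (also when they occur as guards), contains the following equations, and is closed under the two rules below.

| Guarded union | Sequence | Loop |
|---|---|---|
| U1. $e+_be\equiv e$ | S1. $(ef)g\equiv e(fg)$ | W1. $e^{(b)}\equiv ee^{(b)}+_b1$ |
| U2. $e+_bf\equiv f+_{\bar b}e$ | S2. $0e\equiv0$ | W2. $(e+_c1)^{(b)}\equiv(ce)^{(b)}$ |
| U3. $(e+_bf)+_cg\equiv e+_{bc}(f+_cg)$ | S3. $e0\equiv0$ | |
| U4. $e+_bf\equiv be+_bf$ | S4. $1e\equiv e$ | |
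| U5. $eg+_bfg\equiv(e+_bf)g$ | S5. $e1\equiv e$ | |

The rules refer to a test $E(e)$, which says when $e$ succeeds without performing an action:

$$E(b)=b,\quad E(p)=0,\quad E(ef)=E(e)E(f),\quad E(e+_bf)=bE(e)+\bar bE(f),\quad E(e^{(b)})=\bar b.$$

**Fixpoint rule (W3).** If $E(e)\equiv0$ and $g\equiv eg+_bf$, then $g\equiv e^{(b)}f$.

**Uniqueness axiom (UA).** Consider a system

$$z_i\equiv e_{i1}z_1+_{b_{i1}}\bigl(e_{i2}z_2+_{b_{i2}}\cdots(e_{im}z_m+_{b_{im}}d_i)\bigr)\qquad(1\le i\le m).$$

Suppose that $E(e_{ij})\equiv0$ for all $i,j$, and that the tests $b_{i1},\dots,b_{im},d_i$ in each row are pairwise disjoint. Then any two tuples of expressions satisfying the system agree componentwise up to $\equiv$.

We will need soundness, so we include the routine verification.

**Lemma 3.1 (Soundness).** *If $e\equiv f$, then $[\![e]\!]=[\![f]\!]$.*

*Proof.* The semantics is compositional and respects Boolean equivalence, so it suffices to check the axioms and rules.

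For U1–U5, restrict both sides to the strings beginning with a given atom. Both sides then select the same branch. S1–S5 hold because $\diamond$ is associative, with zero $\emptyset$ and unit $\mathsf{At}$. W1 separates the term $k=0$ of the union. For W2, the language $[\![b]\!]\diamond[\![e+_c1]\!]$ consists of $[\![b]\!]\diamond[\![ce]\!]$ and some single atoms. Deleting such atoms from a defined fusion does not change its value.

For the rules, induction on $e$ gives $[\![E(e)]\!]=[\![e]\!]\cap\mathsf{At}$. The side conditions therefore ensure that every string of a coefficient contains an action. So the strings of a solution with $k$ actions are determined by those with fewer, and solutions in languages are unique. This proves UA sound. It also proves W3 sound, since $e^{(b)}f$ satisfies the equation for $g$ by W1, U5, S1, and S4. ∎

### 3.2 Reasoning One Atom at a Time

Write $e\equiv_\alpha f$ for $\alpha e\equiv\alpha f$. This is an equivalence relation containing $\equiv$. By S1, $e\equiv_\alpha f$ implies $eg\equiv_\alpha fg$. We use these facts, Boolean algebra, and the sequence axioms freely.

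**Lemma 3.2.** *Let $\alpha$ be an atom.*

1. *If $\alpha\le b$, then $b\equiv_\alpha1$, $\;e+_bf\equiv_\alpha e$, and $e^{(b)}\equiv_\alpha ee^{(b)}$. Otherwise $b\equiv_\alpha0$, $\;e+_bf\equiv_\alpha f$, and $e^{(b)}\equiv_\alpha1$.*
2. *If $e\equiv_\beta f$ for every atom $\beta$, then $e\equiv f$.*
3. *If $\alpha\le b$ and $e\equiv_\alpha1$, then $e^{(b)}\equiv_\alpha0$.*

*Proof.* Applying U4 to each branch, with the help of U2, gives

$$e+_bf\equiv be+_b\bar bf. \tag{A}$$

By (A), both $e+_b0$ and $be+_bbe$ are equivalent to $be+_b0$. Hence U1 gives

$$e+_b0\equiv be. \tag{B}$$

(1) The claims about tests are Boolean algebra. If $\alpha\le b$, then $b\alpha\equiv\alpha$, so

$$\alpha(e+_bf)\overset{\text{(B)}}\equiv(e+_bf)+_\alpha0\overset{\text{U3}}\equiv e+_\alpha(f+_\alpha0)\overset{\text{(B)}}\equiv e+_\alpha\alpha f\overset{\text{(A)}}\equiv e+_\alpha0\overset{\text{(B)}}\equiv\alpha e.$$

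If $\alpha\le\bar b$, apply U2 first. The claims about loops then follow from W1.

(2) By U1 and (A), $g\equiv tg+_t\bar tg$ for every $g$ and $t\in T$. Thus $tce\equiv tcf$ and $\bar tce\equiv\bar tcf$ together imply $ce\equiv cf$. Starting from the atoms, eliminate the primitive tests one at a time until $c=1$.

(3) Parts (1) and (2) give $e\equiv e+_{\bar\alpha}1$. By W2 and part (1),

$$e^{(b)}\equiv(\bar\alpha e)^{(b)}\equiv_\alpha\bar\alpha e\,(\bar\alpha e)^{(b)}\equiv_\alpha0.\qquad∎$$

## 4 Automaton Model

### 4.1 Automata and Solutions

On each atom, a state of our automata either accepts or performs an action. Since $p\cdot0\equiv0$, rejection can be represented by a move to a sink.

**Definition 4.1.** An *automaton* is a finite set $X$ with a map $\delta_\alpha\colon X\to\{1\}\cup(\Sigma\times X)$ for each atom $\alpha$. Elements of $\{1\}\cup(\Sigma\times X)$ are called *outcomes*. For $s\colon X\to\mathsf{Exp}$, put $\lfloor1\rfloor_s=1$ and $\lfloor(p,x)\rfloor_s=p\cdot s(x)$. We call $s$ a *solution* if

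$$s(x)\equiv_\alpha\lfloor\delta_\alpha(x)\rfloor_s\qquad\text{for all }x\in X,\ \alpha\in\mathsf{At}.$$

### 4.2 Expressions to Automata: the Syntax Tree

Fix two expressions $e$ and $f$, and let $n=|e|+|f|$. Let $X$ consist of the nodes of their two syntax trees and two further states, $\top$ and $\bot$. Actions and assertions are leaves, and a guard belongs to the label of its operator. Call the roots $x_e$ and $x_f$. Inside an expression, a node stands for the subexpression rooted there.

Choose any action $p_0$ and put $\mathsf{fail}=(p_0,\bot)$. For outcomes $o$ and $o'$, let $o\triangleright o'$ be $o'$ if $o=1$, and $o$ otherwise.

We attach two pieces of data to each node $u$.

- Its *successor* $u^+$ is where control goes when $u$ finishes. It is defined top-down, starting from $x_e^+=x_f^+=\top$.
- The outcome $\mathsf{first}_\alpha(u)$ is the first thing that $u$ does on $\alpha$. It is defined bottom-up.

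| Node $u$ | Successors of its children | $\mathsf{first}_\alpha(u)$ |
|---|---|---|
| $b$ | | $1$ if $\alpha\le b$, else $\mathsf{fail}$ |
| $p$ | | $(p,u^+)$ |
| $v+_bw$ | $v^+=w^+=u^+$ | $\mathsf{first}_\alpha(v)$ if $\alpha\le b$, else $\mathsf{first}_\alpha(w)$ |
| $v\cdot w$ | $v^+=w,\ \ w^+=u^+$ | $\mathsf{first}_\alpha(v)\triangleright\mathsf{first}_\alpha(w)$ |
| $v^{(b)}$ | $v^+=u$ | $\mathsf{first}_\alpha(v)\triangleright\mathsf{fail}$ if $\alpha\le b$, else $1$ |

List the states starting with $\top$ and $\bot$, followed by the nodes in preorder, with right children visited before left children. The table shows that $u^+$ always precedes $u$. We may therefore define, by recursion along the list,

$$
\begin{aligned}
\delta_\alpha(\top)&=1, &\quad \delta_\alpha(\bot)&=\mathsf{fail}, &\quad \delta_\alpha(u)&=\mathsf{first}_\alpha(u)\triangleright\delta_\alpha(u^+),\\
s(\top)&=1, & s(\bot)&=0, & s(u)&=u\cdot s(u^+).
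\end{aligned}
$$

Thus $s(u)$ is the program that remains to be run on entering $u$. It is used only in proofs and is never computed.

**Proposition 4.2.** *The automaton $(X,\delta)$ has at most $n+2$ states and can be computed in time $O(|\mathsf{At}|\cdot n)$. The map $s$ is a solution, with $s(x_e)\equiv e$ and $s(x_f)\equiv f$.*

*Proof.* One pass computes the successors. For each atom, one pass evaluates the tests and computes $\mathsf{first}_\alpha$, and another computes $\delta_\alpha$. The claims about the roots are instances of S5.

To see that $s$ is a solution, fix $\alpha$ and note that $\lfloor\mathsf{fail}\rfloor_s\equiv0$ by S3. We show by structural induction on the node $u$ that

$$u\equiv_\alpha1\ \text{ if }\mathsf{first}_\alpha(u)=1,\qquad\quad s(u)\equiv_\alpha\lfloor\mathsf{first}_\alpha(u)\rfloor_s\ \text{ otherwise.} \tag{$*$}$$

We use Lemma 3.2(1) throughout.

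- Let $u=b$. If $\alpha\le b$, then $u\equiv_\alpha1$. Otherwise $u\equiv_\alpha0$, and so $s(u)\equiv_\alpha0$.
- Let $u=p$. Then $s(u)=p\cdot s(u^+)$ by definition.
- Let $u=v+_bw$. If $\alpha\le b$, then $u\equiv_\alpha v$ and $s(u)\equiv_\alpha s(v)$, so $u$ inherits $(*)$ from $v$. Otherwise it inherits $(*)$ from $w$ in the same way.
- Let $u=vw$. If $\mathsf{first}_\alpha(v)\ne1$, use $s(u)\equiv v\cdot s(w)=s(v)$ and $(*)$ for $v$. Otherwise $v\equiv_\alpha1$. Then $u\equiv_\alpha w$ and $s(u)\equiv_\alpha s(w)$, so $u$ inherits $(*)$ from $w$.
- Let $u=v^{(b)}$. If $\alpha\le\bar b$, then $u\equiv_\alpha1$, so assume $\alpha\le b$. If $\mathsf{first}_\alpha(v)\ne1$, use $s(u)\equiv_\alpha v\cdot s(u)=s(v)$ and $(*)$ for $v$. Otherwise $v\equiv_\alpha1$. Lemma 3.2(3) then gives $u\equiv_\alpha0$, and so $s(u)\equiv_\alpha0$.

Now check the equations of Definition 4.1 by induction along the list. They hold at $\top$ and $\bot$. By $(*)$, they hold at each node with $\mathsf{first}_\alpha(u)\ne1$. At any other node we have $u\equiv_\alpha1$, and hence

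$$s(u)\equiv_\alpha s(u^+)\equiv_\alpha\lfloor\delta_\alpha(u^+)\rfloor_s=\lfloor\delta_\alpha(u)\rfloor_s.\qquad∎$$

### 4.3 Comparing States

Define $L(x)=[\![s(x)]\!]$. Then $L(x_e)=[\![e]\!]$, $L(x_f)=[\![f]\!]$, and $L(\bot)=\emptyset$. By Proposition 4.2 and soundness, the strings of $L(x)$ that begin with $\alpha$ form the set

$$\{\alpha\}\ \text{ if }\delta_\alpha(x)=1,\qquad\quad\{\alpha pw:w\in L(x')\}\ \text{ if }\delta_\alpha(x)=(p,x'). \tag{C}$$

The next observation takes the place of normalization in both main proofs.

**Lemma 4.3.** *If $L(x)=L(y)$, then for each atom $\alpha$ one of the following holds:*

- *$\delta_\alpha(x)=\delta_\alpha(y)=1$;*
- *$\delta_\alpha(x)=(p,x')$ and $\delta_\alpha(y)=(q,y')$, where $L(x')=L(y')$, and this language is empty if $p\ne q$.*

*Proof.* By (C), a state has outcome $1$ exactly when its language contains $\alpha$. So either both outcomes are $1$ or neither is. In the latter case, (C) gives $\alpha pL(x')=\alpha qL(y')$. If $p=q$, cancel the common prefix. If $p\ne q$, the two sides are also disjoint, so both are empty. ∎

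## 5 Decision Procedure

Lemma 4.3 suggests a variant of the Hopcroft–Karp algorithm. When two actions differ, line 9 asks that the successor be equivalent to $\bot$.

**Algorithm 1.**

```
 1  build (X, δ); put each state in a class of its own
 2  todo := [(x_e, x_f)]
 3  while todo is not empty:
 4      remove a pair (x, y) from todo
 5      if x and y are in different classes:
 6          merge their classes; then for each atom α:
 7              if exactly one of δ_α(x), δ_α(y) is 1: return false
 8              if δ_α(x) = (p, x') and δ_α(y) = (q, y'):
 9                  add (x', y') to todo; if p ≠ q, also add (x', ⊥)
10  return true
```

**Example 5.1.** For $e=p^{(1)}$ and $f=q^{(1)}$ with $p\ne q$, we have $\delta_\alpha(x_e)=(p,x_e)$ and $\delta_\alpha(x_f)=(q,x_f)$. The algorithm merges $x_e$ with $x_f$, then merges their class with $\bot$, and returns true.

We store the classes in a union–find structure. Any sequence of $O(n)$ union and find operations on $O(n)$ elements takes time $O(n\,\hat\alpha(n))$, where $\hat\alpha$ is the inverse Ackermann function [Tarjan 1975]. As usual, comparing two action symbols takes constant time.

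**Theorem 5.2 (Nearly Linear Decidability).** *For constant $|\mathsf{At}|$, Algorithm 1 decides whether $[\![e]\!]=[\![f]\!]$ in time $O(n\,\hat\alpha(n))$, where $n=|e|+|f|$.*

*Proof.* There are at most $n+1$ merges, and each adds at most $2|\mathsf{At}|$ pairs. Together with Proposition 4.2 and the union–find bound, this gives the running time.

Suppose $[\![e]\!]=[\![f]\!]$. By Lemma 4.3, every pair ever added consists of states with equal languages, and the test on line 7 never succeeds. So the algorithm returns true.

Conversely, suppose it returns true, and let $\sim$ be the final equivalence relation. This relation contains every pair ever added, and it is generated by the pairs merged on line 6. Write $x\approx_ky$ if $L(x)$ and $L(y)$ contain the same strings with fewer than $k$ actions. We show ${\sim}\subseteq{\approx_k}$ by induction on $k$. The case $k=0$ is trivial.

Assume the claim for $k$. Since $\approx_{k+1}$ is an equivalence relation, it suffices to consider a merged pair $(x,y)$. Fix $\alpha$, and use (C) to compare the strings of $L(x)$ and $L(y)$ that begin with $\alpha$ and have at most $k$ actions.

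- If both outcomes are $1$, each side has just the string $\alpha$.
- If they are $(p,x')$ and $(p,y')$, the two sides agree because $x'\approx_ky'$.
- If they are $(p,x')$ and $(q,y')$ with $p\ne q$, neither side has such a string, because $y'\approx_kx'\approx_k\bot$.

Line 7 excludes all other cases. Hence $x_e\approx_kx_f$ for every $k$, which means $[\![e]\!]=[\![f]\!]$. ∎

## 6 Completeness

We first restate the uniqueness axiom for automata.

**Lemma 6.1.** *Any two solutions of an automaton agree at every state, up to $\equiv$.*

*Proof.* Let the automaton be $(Y,\gamma)$. Choose a finite nonempty set $P\subseteq\Sigma$ containing the actions on its transitions, and enumerate $P\times Y$ as $(p_1,y_1),\dots,(p_m,y_m)$. Let $b_{ij}$ be the sum of the atoms $\alpha$ with $\gamma_\alpha(y_i)=(p_j,y_j)$, and let $d_i$ be the sum of those with $\gamma_\alpha(y_i)=1$. The system

$$z_i\equiv p_1z_1+_{b_{i1}}\bigl(p_2z_2+_{b_{i2}}\cdots(p_mz_m+_{b_{im}}d_i)\bigr)\qquad(1\le i\le m)$$

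meets the conditions of UA.

Given a solution $r$ of the automaton, substitute $r(y_j)$ for each $z_j$. For every $\alpha$, Lemma 3.2(1) shows that the right side of row $i$ is $\equiv_\alpha$-equivalent to $\lfloor\gamma_\alpha(y_i)\rfloor_r$, and hence to $r(y_i)$. By Lemma 3.2(2), the tuple $(r(y_i))_i$ satisfies the system. Every state occurs among the $y_i$, so UA gives the claim. ∎

**Theorem 6.2 (Completeness).** *If $[\![e]\!]=[\![f]\!]$, then $e\equiv f$.*

*Proof.* Take $(X,\delta)$, $s$, and $L$ from §4.

*Step 1: dead states.* Let $D=\{x\in X:L(x)=\emptyset\}$. By (C), every outcome of a state in $D$ has the form $(p,x')$ with $x'\in D$. So $D$ is itself an automaton, and the restriction of $s$ solves it. The constant map $0$ also solves it, since $0\equiv p\cdot0$. By Lemma 6.1, $s(x)\equiv0$ for all $x\in D$.

*Step 2: equivalent pairs.* Let $R=\{(x,y)\in X\times X:L(x)=L(y)\}$. By Lemma 4.3, $R$ is an automaton with transitions

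$$\gamma_\alpha(x,y)=\begin{cases}1&\text{if }\delta_\alpha(x)=\delta_\alpha(y)=1,\\ (p,(x',y'))&\text{if }\delta_\alpha(x)=(p,x')\text{ and }\delta_\alpha(y)=(q,y').\end{cases}$$

The map $(x,y)\mapsto s(x)$ solves $R$, because $s$ solves $X$. We claim that $(x,y)\mapsto s(y)$ does too. In the first case, $s(y)\equiv_\alpha1$. In the second,

$$s(y)\equiv_\alpha q\cdot s(y')\equiv p\cdot s(y'),$$

because either $p=q$, or else $y'\in D$ by Lemma 4.3 and both products are equivalent to $0$ by Step 1.

By hypothesis, $(x_e,x_f)\in R$. Lemma 6.1 now gives $e\equiv s(x_e)\equiv s(x_f)\equiv f$. ∎

**Remark 6.3.** The derivation of $e\equiv f$ uses neither U5 nor W3, and it uses UA only with single actions as coefficients. This smaller set of axioms is therefore already complete.

## 7 Related Work

Theorems 5.2 and 6.2 are due to Smolka et al. [2020]. The table shows what replaces each part of their argument.

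| Task | Smolka et al. | This paper |
|---|---|---|
| Derive the first step of a program | Atom-indexed sums and their laws, derivatives, fundamental theorem | Lemma 3.2 |
| Build an automaton with a solution | Thompson construction, round-trip theorem | Proposition 4.2 |
| Prove dead programs equal to $0$ | Productive loop lemma, invariance lemma, Hoare completeness | Step 1 of Theorem 6.2 |
| Pass from equal languages to related transitions | Normalization and its correctness, finality, bisimilarity | Lemma 4.3 |

Several ingredients come from their paper. Identity (B) is one of their derived laws, and Lemma 3.2(3) is a one-atom version of their use of W2. The atomwise description of solutions appears in their appendix. They also use the algorithm of Hopcroft and Karp [1971], and they apply uniqueness to an automaton of pairs, a method that goes back to Salomaa [1966].

Schmid et al. [2021] gave a second proof of completeness. They first prove completeness for a finer semantics, which omits S3, using derivatives, the fundamental theorem, and a final automaton of trees. They then recover the language model by pruning trees. Their route also rests on UA, and we make no claim of priority for applying that axiom to dead states. Our saving is that the intermediate semantics, the fundamental theorem, and pruning all become unnecessary.

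The closest algorithm to ours is that of Zhang et al. [2026], who postpone dead-state detection until a bisimulation check fails. Algorithm 1 shares the idea of acting only on a mismatch. It replaces the detection routine by one more pair in the same union–find computation. Their work also treats tests symbolically, which we do not attempt.

The construction in §4.2 adapts familiar devices: the *first* and *follow* computations for position automata [Glushkov 1961; Berry and Sethi 1986], the inherited *next* label used in compiling control flow [Aho et al. 1986], and completion by a sink state. Deterministic automata for while programs, with a sketch of a linear translation, appear in Kozen and Tseng [2008].

Other completeness results concern different systems. Kappé et al. [2023] avoid UA for the skip-free fragment of GKAT. Van Koevering et al. [2026] axiomatize bisimilarity for an extension with non-local control flow.

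## 8 Conclusions and Future Directions

Nearly linear decidability and completeness both follow from a solution of the syntax-tree automaton (Proposition 4.2) and a comparison of single steps (Lemma 4.3). Neither requires the Kleene theorem of Smolka et al. for well-nested automata, which we have not reproved.

Like the original theorem, Theorem 6.2 assumes UA. To our knowledge, it remains open whether W3 suffices in its place. Our proof calls on UA only for the automata $D$ and $R$, so that question comes down to whether W3 and the equations can identify the two solutions exhibited for each.
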